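\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\mumax}{\widehat{\mu}_{\max}}
\newcommand{\mumin}{\widehat{\mu}_{\min}}
\newcommand{\muL}{\widehat{\mu}^{\,\mathrm L}_{\min}}
\newcommand{\Lo}{\mathrm L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\hdeg}{\widehat{deg}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Id}{Id}

\title[Tensor products of adelic vector bundles]{On the tensor product of adelic vector bundles with arbitrary norms and in arbitrary characteristic}
\author{Claude}
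\date{Autonomous unpublished manuscript}
\subjclass{14G40, 11H06, 14L24, 52A21}
\keywords{Adelic curves, tensor semistability, Bost conjecture, L\"owner ellipsoid, imperfect fields}

\begin{document}

\begin{abstract}
Chen and Yuan proved that the maximal slope is additive on tensor products of Hermitian adelic vector bundles over a countable field of characteristic zero. We determine what becomes of this theorem when its hypotheses are removed. For bundles of ranks $r$ and $s$ with arbitrary Archimedean norms, the minimal slope measured with L\"owner ellipsoids is additive up to $\frac12\nu(\Omega_\infty)\ln\min\{r,s\}$. This error is attained for all $r$ and $s$, whichever tensor norm is used. For the minimal slope of Chen and Moriwaki we obtain the error $\frac12\nu(\Omega_\infty)(1+\ln\min\{r,s\})$, in which even the constant term cannot be lowered. For Hermitian bundles of ranks $r,s\ge2$, we show that additivity holds if and only if the field is perfect, or almost all absolute values are trivial, or $r+s\le p+1$ in characteristic $p$. All the statements have versions for several factors.
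\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tensor products over curves and number fields}
Let $C$ be a smooth projective curve over an algebraically closed field. In characteristic zero, tensor products of semistable vector bundles on $C$ are semistable. This follows from the work of Narasimhan and Seshadri \cite{ns}, and Ramanan and Ramanathan \cite{rr} gave a proof by invariant theory. In characteristic $p$ the statement fails, because Frobenius pullback can destroy semistability (cf.\ \cite{gieseker}). Ilangovan, Mehta and Parameswaran \cite{imp} showed that it survives when the ranks satisfy $\sum_j(r_j-1)<p$.

In 1997 Bost conjectured the analogous statement for Hermitian vector bundles over rings of integers. Versions with an error logarithmic in the ranks were obtained by Chen \cite{chen}, Andr\'e \cite{andre}, Gaudron and R\'emond \cite{gr}, and Bost and Chen \cite{bc}. In the last of these, the error for two Hermitian bundles of ranks $r$ and $s$ is $\frac12\ln\min\{r,s\}$.

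\subsection{Adelic curves and known tensor product bounds}
Let $S=(K,(\Omega,\mathcal A,\nu),\phi)$ be a proper adelic curve in the sense of Chen and Moriwaki \cite{cm}. Thus $K$ is a field with absolute values $(|\cdot|_\omega)_{\omega\in\Omega}$ such that $\int_\Omega\ln|a|_\omega\,\nu(d\omega)=0$ for all $a\in K^\times$. Slope theory requires a measurability hypothesis. We assume throughout that either $K$ is countable, or $\mathcal A$ is discrete and $\nu$ is a sum of point masses. The Archimedean absolute values are normalized in the usual way, and $\nu_\infty:=\nu(\Omega_\infty)<\infty$ denotes their total mass. We call $S$ \emph{trivial} if $|\cdot|_\omega$ is trivial for almost every $\omega$.

An \emph{adelic vector bundle} is a finite-dimensional $K$-vector space with a measurable and dominated family of norms. We take these norms to be ultrametric outside $\Omega_\infty$. The bundle is \emph{Hermitian} if its Archimedean norms come from inner products. At non-Archimedean places, tensor products always carry the $\varepsilon$-tensor norm. At Archimedean places we use the Hilbert--Schmidt norm (for Hermitian factors), the projective norm or the injective norm. The resulting products are written $\otimes$, $\otimes_{\varepsilon,\pi}$ and $\otimes_\varepsilon$.

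For bundles $E_1,\dots,E_N$ of ranks $r_1,\dots,r_N$ in characteristic zero, Chen and Moriwaki proved (cf.\ \cite[Corollary 5.6.2]{cm})
\begin{equation}\label{eq:cm}
\mumin(E_1\otimes_{\varepsilon,\pi}\cdots\otimes_{\varepsilon,\pi}E_N)\ge\sum_{j=1}^N\mumin(E_j)-\frac32\nu_\infty\sum_{j=1}^N\ln r_j .
\end{equation}
Inequalities of this shape are used, under the name of \emph{minimal slope property}, in the study of graded linear series (cf.\ \cite{luo,biswascai}). The norms occurring there are supremum norms, which are not Hermitian in general.

In the introduction of \cite{cm}, Bost's conjecture is extended to the assertion that, for $K$ perfect and Hermitian factors,
\begin{equation}\label{eq:add}
\mumax(E_1\otimes\cdots\otimes E_N)=\sum_{j=1}^N\mumax(E_j).
\end{equation}
This is proved in \cite[Appendix C]{cmhs} when $\Omega_\infty=\varnothing$. Chen and Yuan \cite[Theorem 1.2]{cy} recently proved it when $K$ is countable of characteristic zero, and thereby settled Bost's conjecture. Their theorem and a direct comparison with Hermitian norms replace $\frac32$ by $\frac12$ in \eqref{eq:cm}. The error so obtained still grows with every one of the ranks.

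\subsection{The main statements}
We first remove the Hermitian hypothesis. Following Gaudron \cite{gaudron}, let $E^\Lo$ be the Hermitian bundle obtained from $E$ by replacing each Archimedean unit ball with its L\"owner ellipsoid. Define
\[
\muL(E):=\inf_Q\hmu(Q^\Lo),
\]
where $Q$ runs over the nonzero quotients of $E$. This equals $\mumin(E)$ for Hermitian $E$. In general the two differ by at most $\frac12\nu_\infty$ (Lemma \ref{lem:lowner}).

\begin{theorem}\label{thm:norms}
Assume that $K$ is perfect or that $S$ is trivial. Let $E_1,\dots,E_N$ be adelic vector bundles of ranks $r_1\ge\dots\ge r_N\ge1$. Put $\rho:=r_2\cdots r_N$ and $W:=E_1\otimes_{\varepsilon,\pi}\cdots\otimes_{\varepsilon,\pi}E_N$. Then
\begin{gather}
0\le\sum_{j=1}^N\muL(E_j)-\muL(W)\le\frac12\nu_\infty\ln\rho,\label{eq:mainL}\\
\sum_{j=1}^N\mumin(E_j)-\mumin(W)\le\frac12\nu_\infty(1+\ln\rho).\label{eq:mainCM}
\end{gather}
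\end{theorem}

The largest rank does not appear in these bounds, and the next result shows that they are optimal. The standard adelic curve of a number field is normalized by $\nu_\infty=1$.

\begin{theorem}\label{thm:sharp}
Let $N\ge2$ and $r_2,\dots,r_N\ge2$.
\begin{enumerate}
\item Let $r_1\ge\operatorname{lcm}(r_2,\dots,r_N)$. On the standard adelic curve of $\Q$ there are bundles of ranks $r_1,\dots,r_N$ for which the upper bound in \eqref{eq:mainL} is attained. It is still attained when the projective norm of $W$ is replaced by any norm between the injective and the projective ones.
\item On the standard adelic curve of $\Q(i)$, the left side of \eqref{eq:mainCM} takes a value at least $\frac12\ln\rho$ with $r_1=\rho$. When $r_1$ is unrestricted, its supremum is at least $\frac12(1+\ln(\rho-1))$.
\end{enumerate}
\end{theorem}

For two factors, part (1) covers all ranks. Thus the Bost--Chen term $\frac12\ln\min\{r,s\}$, which can be dropped for Hermitian bundles, is the exact error for general norms.

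We next determine the exact range of validity of \eqref{eq:add}.

\begin{theorem}\label{thm:base}
Let $N\ge2$ and $r_1,\dots,r_N\ge2$. The following conditions are equivalent.
\begin{enumerate}
\item Equality \eqref{eq:add} holds for all Hermitian adelic vector bundles of ranks $r_1,\dots,r_N$ on $S$.
\item The difference between the two sides of \eqref{eq:add} is bounded on such bundles.
\item The field $K$ is perfect, or $S$ is trivial, or $K$ has characteristic $p>\sum_j(r_j-1)$.
\end{enumerate}
Under these conditions, the Harder--Narasimhan filtration of $E_1\otimes\cdots\otimes E_N$ is the tensor product of those of the factors.
\end{theorem}

In particular, the hypothesis of Theorem \ref{thm:norms} is necessary. On any other adelic curve, no error term depending only on the ranks makes \eqref{eq:cm} true.

The main new point of Theorem \ref{thm:base} is that (3) is necessary on every adelic curve. Sufficiency contains the results of \cite{cy,cmhs} quoted above and adds uncountable fields with Archimedean places. The case of trivial $S$ is the tensor product theorem for multifiltered spaces (cf.\ \cite{fw,totaro96}), and the rank condition is the adelic form of the theorem of \cite{imp}.

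Our proofs do not use the theorem of \cite{cy}. In characteristic zero, we replace its estimate for Specht lattices by a short comparison between the variances of the slopes of $E\otimes F^{\otimes m}$ and of $F^{\otimes m}$ (Section \ref{sec:git}). The reduction to this case, in Sections \ref{sec:opt} and \ref{sec:herm}, follows the method of Kempf \cite{kempf} and Ramanan--Ramanathan \cite{rr}, as do \cite{chen,cm,cy}. Section \ref{sec:norms} treats arbitrary norms, and Section \ref{sec:sharp} constructs the extremal examples.

Some questions are left open. For fixed $\rho$, the best constant in \eqref{eq:mainCM} is only located within an interval of length $\frac12\ln\frac{\rho}{\rho-1}$. For $N\ge3$ we do not know whether \eqref{eq:mainL} is optimal when $r_1<\operatorname{lcm}(r_2,\dots,r_N)$. Finally, at finitely many primes our examples carry ultrametric norms that do not come from lattices. This is allowed in \cite{cm,cy}, but we make no claim of optimality among pure bundles.

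\section{Preliminaries on adelic vector bundles}

We refer to \cite[Chapters 1 and 4]{cm} for the facts recalled here; see also \cite[Section 2]{cy}. One letter denotes both a bundle and its underlying space. A \emph{contraction} is a linear map of norm at most one at every place.

\subsection{Norms and slopes}
Let $\omega$ be non-Archimedean and let $0<\alpha<1$. Every flag of $E_\omega$ has an adapted basis $(b_i)$ which is \emph{$\alpha$-orthogonal}, meaning that $\|\sum x_ib_i\|\ge\alpha\max|x_i|\|b_i\|$. The tensor product of $N$ such bases is $\alpha^N$-orthogonal. Letting $\alpha$ tend to one gives the following properties of the $\varepsilon$-tensor norm. It is the largest ultrametric norm with $\|x_1\otimes\cdots\otimes x_N\|\le\prod\|x_j\|$. It is compatible with subspaces, quotients and duals. On $E_\omega^\vee\otimes F_\omega$ it is the operator norm.

For $E$ of rank $r\ge1$ and $0\ne\eta\in\det E$, one defines
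\[
\|\eta\|_\omega:=\inf_{x_1\wedge\dots\wedge x_r=\eta}\ \prod_i\|x_i\|_\omega,\qquad
\hdeg E:=-\int_\Omega\ln\|\eta\|_\omega\,\nu(d\omega),
\]
and $\hmu(E):=\hdeg(E)/r$. The maximal slope $\mumax$ is the supremum of the slopes of nonzero subspaces. The minimal slope $\mumin$ is the infimum of the slopes of nonzero quotients. A bijective contraction does not decrease the degree.

On Hermitian bundles the degree is additive in short exact sequences, the slope is additive in tensor products, and $\mumax(E^\vee)=-\mumin(E)$.

\subsection{Filtrations and graded bundles}
Filtrations are decreasing, separated and exhaustive, with finitely many real weights. Any two filtrations of a space have a common adapted basis. For a filtration $\cP$ of $M$ and a subspace $U$, put
\[
w_U(\cP):=\sum_aa\dim\gr^a_\cP U .
\]
If $M$ is Hermitian, $\gr_\cP M$ denotes the orthogonal direct sum of the subquotients $\gr^a_\cP M$. We give $\gr_\cP U\subseteq\gr_\cP M$ the induced norms. The subquotients of $U$ map to those of $M$ by injective contractions, so
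\begin{equation}\label{eq:gr}
\hdeg U\le\hdeg\gr_\cP U .
\end{equation}
Let $\cP$ be the tensor product of filtrations $\cP_j$ of Hermitian bundles $E_j$. Adapted orthonormal or $\alpha$-orthogonal bases show that
\begin{equation}\label{eq:grtensor}
\gr_\cP\Bigl(\bigotimes_jE_j\Bigr)\simeq\bigotimes_j\gr_{\cP_j}E_j\quad\text{isometrically.}
\end{equation}

The Harder--Narasimhan filtration $\cH_M$ of a Hermitian bundle is the unique filtration whose nonzero pieces $\gr^aM$ are semistable of slope $a$. It is compatible with orthogonal direct sums. Its weights $\mu_1\ge\dots\ge\mu_n$, counted with multiplicity, are the slopes of the concave envelope of the points $(\dim U,\hdeg U)$. By \eqref{eq:gr},
\begin{equation}\label{eq:hn}
\hdeg U\le w_U(\cH_M).
\end{equation}
Define $\Var(M):=\frac1n\sum_i(\mu_i-\hmu(M))^2$.

\begin{lemma}\label{lem:var}
For every nonzero Hermitian bundle $E$ there is a constant $c(E)$ such that $\Var(E\otimes X)\le\Var(X)+c(E)$ for all nonzero Hermitian bundles $X$.
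\end{lemma}
\begin{proof}
Fix a complete flag of $E$, with subquotients $L_1,\dots,L_r$. By \eqref{eq:gr} and \eqref{eq:grtensor}, the polygon of $E\otimes X$ lies below that of $\bigoplus_iL_i\otimes X$, and the endpoints agree. So the slopes of the first bundle are majorized by those of the second, and their variance is no larger. The second bundle has slopes $\hdeg L_i+\mu_k(X)$. We may therefore take $c(E)=\frac1r\sum_i(\hdeg L_i-\hmu(E))^2$.
\end{proof}

\section{Optimal filtrations of a tensor subspace}\label{sec:opt}

The results of this section are forms of theorems in \cite{kempf,rr,imp}; compare \cite{totaro96,cornut}. We include proofs because we need them over arbitrary fields.

Let $E_1,\dots,E_N$ be vector spaces of dimensions $r_j\ge1$ over a field $k$, and let $V\subseteq W:=\bigotimes_jE_j$ have dimension $q\ge1$. A \emph{system} is a tuple $\cP=(\cP_j)$ of filtrations of the $E_j$. The same letter denotes the tensor filtration of $W$. For two systems, $\langle\cP,\cR\rangle$ is the sum of the products of their weights over common adapted bases of all the $E_j$; it does not depend on these bases. Put
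\[
\Phi_V(\cP):=w_V(\cP)-\tfrac12\langle\cP,\cP\rangle .
\]

Bases of the $E_j$ give a basis of $W$. The \emph{support} of $V$ is the set of $q$-element subsets $I$ of this basis whose Pl\"ucker coordinate is nonzero. Suppose that the bases are adapted to $\cP$, and let $\cP(I)$ be the total weight of $I$. Expanding the exterior product of an adapted basis of $V$ gives
\begin{equation}\label{eq:min}
w_V(\cP)=\min\{\cP(I):I\text{ in the support of }V\}.
\end{equation}
It also shows that the support of $\gr_\cP V$, in the induced bases, consists of the sets $I$ attaining this minimum.

\begin{proposition}\label{prop:opt}
The function $\Phi_V$ has a unique maximizer $\cP$, called the optimal system of $V$. It satisfies $w_{E_j}(\cP_j)=q$ for all $j$. Identify each $E_j$ with $\gr_{\cP_j}E_j$ by a splitting, and put $V_0:=\gr_\cP V$. Then
\begin{equation}\label{eq:opt}
w_{V_0}(\cR)\le\langle\cP,\cR\rangle\quad\text{for every system }\cR,
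\end{equation}
and $\cP$ is also the optimal system of $V_0$.
\end{proposition}
\begin{proof}
For fixed bases, \eqref{eq:min} shows that $\Phi_V$ is a strictly concave function of the weights which tends to $-\infty$ at infinity. Only finitely many such functions occur, since there are finitely many possible supports. Hence a maximizer exists. Two maximizers have common adapted bases, so they coincide. Shifting all weights of $\cP_j$ by a constant and differentiating gives $w_{E_j}(\cP_j)=q$.

Suppose first that $\cR$ has adapted bases which are homogeneous for the splitting. For small $t>0$, \eqref{eq:min} gives $w_V(\cP+t\cR)=w_V(\cP)+t\,w_{V_0}(\cR)$, and \eqref{eq:opt} follows from maximality.

For general $\cR$, choose bases adapted to $\cP$ and $\cR$. Let $\cR'$ assign the $\cR$-weights of these bases to the induced homogeneous bases of the $\gr_{\cP_j}E_j$. Since $\gr_\cP V_0=V_0$, the support of $V_0$ in the new bases is contained in its support in the old ones. Hence $w_{V_0}(\cR)\le w_{V_0}(\cR')\le\langle\cP,\cR'\rangle=\langle\cP,\cR\rangle$.

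Applying \eqref{eq:opt} to $\cP$ and to the opposite system gives $w_{V_0}(\cP)=\langle\cP,\cP\rangle$. Therefore
\[
\Phi_{V_0}(\cR)\le\langle\cP,\cR\rangle-\tfrac12\langle\cR,\cR\rangle\le\tfrac12\langle\cP,\cP\rangle=\Phi_{V_0}(\cP).\qedhere
\]
\end{proof}

We call $V$ \emph{GIT-semistable over $k$} if each $\cP_j$ has a single weight, necessarily $q/r_j$. Then $V_0=V$, and \eqref{eq:opt} reads
\begin{equation}\label{eq:hm}
\frac{w_V(\cR)}q\le\sum_j\frac{w_{E_j}(\cR_j)}{r_j}\quad\text{for every system }\cR.
\end{equation}
If $k$ is algebraically closed, the Hilbert--Mumford criterion then provides a homogeneous polynomial on $\bigwedge^qW$ of positive degree which is invariant under $\prod_j\mathrm{SL}_{r_j}$ and nonzero on $\det V$. It can be taken with coefficients in the prime field, because invariants commute with field extension.

\begin{proposition}\label{prop:rational}
Assume that $k$ is perfect, or has characteristic $p>\sum_j(r_j-1)$. Then the optimal system of $V_{\bar k}$ is defined over $k$. In particular, if $V$ is GIT-semistable over $k$, it is so over $\bar k$.
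\end{proposition}
\begin{proof}
Fix $k$-bases of the $E_j$. The standard affine charts cover the flag varieties. So the optimal system is $g\cP$, where $\cP$ is adapted to the fixed bases, $g=(g_j)$, and each $g_j-\Id$ strictly lowers weights. Given $\cP$, the element $g$ is unique. By uniqueness of the optimal system, $g$ is fixed by $\operatorname{Aut}(\bar k/k)$. Its entries thus generate a finite purely inseparable extension $k'$ of $k$.

Suppose that $k'\ne k$, so that $p>\sum_j(r_j-1)$. Choose a nonzero $k$-derivation $D$ of $k'$, acting on coordinates. The matrices $X_j:=g_j^{-1}D(g_j)$ strictly lower weights and are not all zero. Let $c<0$ be the least shift of weights occurring in any of them, and let $Y_j$ be the component of $X_j$ of shift $c$. Let $X$ and $Y$ be the endomorphisms of $W_{k'}$ obtained from $(X_j)$ and $(Y_j)$ by the Leibniz rule.

Since $D$ preserves $V_{k'}$, the operator $D+X$ preserves $V':=g^{-1}V_{k'}$. If $v\in V'$ has lowest component $v_a$, of weight $a$, then $(D+X)v$ equals $Yv_a$ modulo weights greater than $a+c$. Hence $Y$ preserves $V_0:=\gr_\cP V'$. As $Y_j^{r_j}=0$ and $\sum_j(r_j-1)<p$, the operator
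\[
\bigotimes_j\exp(Y_j)=\sum_{m<p}\frac{Y^m}{m!}
\]
also preserves $V_0$. It therefore fixes the optimal system of $V_0$ over $\bar k$, which is $\cP$ by Proposition \ref{prop:opt}. But $\exp(Y_j)$ has the component $Y_j$ of negative shift. So every $Y_j$ vanishes, a contradiction.
\end{proof}

\section{The slope inequality for GIT-semistable subspaces}\label{sec:git}

\begin{proposition}\label{prop:git}
Let $E_1,\dots,E_N$ be Hermitian bundles of ranks $r_j\ge1$. Assume condition \textup{(3)} of Theorem \ref{thm:base}, and assume $N=2$ if $K$ has characteristic zero. If $V\subseteq\bigotimes_jE_j$ is GIT-semistable over $K$, then $\hmu(V)\le\sum_j\hmu(E_j)$.
\end{proposition}

Suppose first that $S$ is trivial. At a trivial place, $-\ln\|\cdot\|_\omega$ is the weight function of a filtration defined over $K$, and tensor norms correspond to tensor filtrations. The local contribution to the degree of a subspace is its total weight. The proposition then follows by integrating \eqref{eq:hm} over $\Omega$.

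In the other cases Proposition \ref{prop:rational} applies. We fix an invariant polynomial $f$ of degree $d\ge1$, with coefficients in the prime field, which is nonzero on $\det V$. Put $q:=\dim V$.

\subsection{Positive characteristic}
This case is standard (cf.\ \cite[Appendix C]{cmhs}). By invariance under the diagonal tori, each monomial of $f$ involves each basis vector of $E_j$ exactly $n_j:=qd/r_j$ times. Moreover, $f$ transforms under $\prod_j\mathrm{GL}_{r_j}$ by $\prod_j\det^{n_j}$. For bases $b_j$ of the $E_j$, let $(\eta_I)$ be the Pl\"ucker coordinates of $\eta\in\det V$. The rule
\[
\eta^{\otimes d}\longmapsto f\bigl((\eta_I)\bigr)\bigotimes_j(\wedge b_j)^{\otimes n_j}
\]
defines an isomorphism $(\det V)^{\otimes d}\to\bigotimes_j(\det E_j)^{\otimes n_j}$ which is independent of the bases.

Every place is non-Archimedean. Compute this map at $\omega$ in $\alpha$-orthogonal bases. Expanding the minors gives $|\eta_I|\prod_{b\in I}\|b\|\le\alpha^{-Nq}\|\eta\|$. The coefficients of $f$ have absolute value at most one, so the map has norm at most $\alpha^{-Nqd}$. Letting $\alpha$ tend to one shows that it is a contraction. Hence $d\hdeg V\le\sum_jn_j\hdeg E_j$, as required.

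\subsection{Characteristic zero}
Write $E,F$ for the two factors, and put
\[
\theta:=\frac{q}{\dim(E\otimes F)},\qquad\delta:=\hmu(V)-\hmu(E)-\hmu(F).
\]
Suppose that $\delta>0$. Let $m\ge1$, $X:=F^{\otimes m}$ and $M:=E\otimes X$. We shall prove
\begin{equation}\label{eq:growth}
\Var(M)\ge\Var(X)+m\theta\delta^2 .
\end{equation}
For large $m$ this contradicts Lemma \ref{lem:var}. We represent filtrations by self-adjoint operators, as Totaro does for multifiltered spaces in \cite{totaro94}.

Fix $m$ and bases of $E$ and $F$. The subspace $V$ and the filtrations $\cH_X$ and $\cH_M$ are defined over a finitely generated subfield of $K$, which we embed in $\C$. Choose inner products on $E_\C$ and $F_\C$; they are unrelated to the adelic norms. Let $\Pi_U$ denote the orthogonal projection onto a subspace $U$, and let $\tau$ denote the trace divided by the dimension. To a filtration $\cP$ with weights $a_1>\dots>a_n$ attach the operator
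\[
A_\cP:=a_n\Id+\sum_{i<n}(a_i-a_{i+1})\Pi_{\cP^{a_i}} .
\]
Its eigenvalues are the weights of $\cP$. Since $\dim(U\cap U')\le\tr(\Pi_U\Pi_{U'})$, we have $w_U(\cP)\le\tr(\Pi_UA_\cP)$.

Put $A:=A_{\cH_M}-\hmu(M)\Id$. Then $\tau(A)=0$ and $\tau(A^2)=\Var(M)$. By \eqref{eq:hn}, every subspace $U\subseteq M$ defined over the chosen subfield satisfies
\begin{equation}\label{eq:pair}
\tr(\Pi_UA)\ge\hdeg U-\hmu(M)\dim U .
\end{equation}

Put $B_0:=\Id_E\otimes(A_{\cH_X}-\hmu(X)\Id)$, so that $\tau(B_0^2)=\Var(X)$. Let $X_i$ be the steps of $\cH_X$ and $a_i$ its weights. Applying \eqref{eq:pair} to the subspaces $E\otimes X_i$ and summing by parts gives
\[
\tau(AB_0)\ge\frac1{\dim X}\sum_{i<n}(a_i-a_{i+1})\bigl(\hdeg X_i-\hmu(X)\dim X_i\bigr)=\Var(X).
\]

For $1\le i\le m$, let $V_i\simeq V\otimes F^{\otimes(m-1)}$ be the subspace of $M$ obtained by placing $V$ on $E$ and the $i$th copy of $F$. Its slope is $\hmu(M)+\delta$. With $B_i:=\Pi_{V_i}-\theta\Id$, we obtain
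\[
\tau(AB_i)\ge\theta\delta,\qquad\tau(B_i^2)=\theta(1-\theta)\le\theta .
\]
Let $B_E\in\operatorname{End}(E_\C)$ and $B_F\in\operatorname{End}(F_\C)$ be the two normalized partial traces of $\Pi_V-\theta\Id$. For distinct $i,k\ge1$,
\[
\tau(B_iB_k)=\tau(B_E^2),\qquad|\tau(B_0B_i)|^2\le\Var(X)\,\tau(B_F^2).
\]
The first formula follows by tracing out the $i$th and $k$th copies of $F$. The second follows by tracing out $E$ and using the Cauchy--Schwarz inequality.

The inner products can be chosen to make $\tau(B_E^2)$ and $\tau(B_F^2)$ arbitrarily small, by the argument of Kempf and Ness \cite{kn}. Indeed, let $z$ be a Pl\"ucker vector of $V_\C$. Since $f(z)\ne0$, the closure of its orbit under $\mathrm{SL}(E_\C)\times\mathrm{SL}(F_\C)$ avoids zero. A vector $z'$ of least norm in this closure is the Pl\"ucker vector of a subspace $V'$. Differentiating the norm along the orbit of $z'$ gives $\tr(\Pi_{V'}(Y\otimes\Id))=0$ for every traceless self-adjoint $Y$, and similarly for the second factor. So both partial traces of $\Pi_{V'}-\theta\Id$ vanish. It suffices to pull back the inner products by group elements $g$ with $gz$ tending to $z'$.

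Finally, put $B:=B_0+\delta(B_1+\dots+B_m)$. Along this sequence of inner products,
\begin{align*}
\Var(M)=\tau(A^2)&\ge2\tau(AB)-\tau(B^2)\\
&\ge2\bigl(\Var(X)+m\theta\delta^2\bigr)-\bigl(\Var(X)+m\theta\delta^2\bigr)-o(1).
\end{align*}
This proves \eqref{eq:growth} and completes the proof of Proposition \ref{prop:git}.\qed

\section{Hermitian factors in arbitrary characteristic}\label{sec:herm}

We prove Theorem \ref{thm:base}. The implication $(1)\Rightarrow(2)$ is clear.

\subsection{Rank induction}
Assume (3), allow the ranks to equal one, and put $W:=\bigotimes_jE_j$. We show by induction on $\sum_jr_j$ that $\cH_W$ is the tensor product of the $\cH_{E_j}$. This implies (1). Condition (3) is preserved when the ranks decrease. In characteristic zero it suffices to treat $N=2$ and iterate.

Suppose first that some factor is not semistable. By induction, each nonzero product $\bigotimes_j\gr^{a_j}E_j$ of Harder--Narasimhan pieces is semistable of slope $\sum_ja_j$. The assertion follows from \eqref{eq:grtensor} and the uniqueness of $\cH_W$.

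Suppose now that all factors are semistable. We must show that every subspace $V\subseteq W$ of dimension $q\ge1$ has slope at most $\sum_j\hmu(E_j)$. If $V$ is GIT-semistable over $K$, this is Proposition \ref{prop:git}.

Otherwise let $\cP$ be its optimal system over $K$, and let $\cR_j$ be the Harder--Narasimhan filtration of $\gr_{\cP_j}E_j$. Each summand $\bigotimes_j\gr^{a_j}_{\cP_j}E_j$ of $\gr_\cP W$ has a smaller sum of ranks. By induction, the Harder--Narasimhan filtration of $\gr_\cP W$ is therefore $\cR$. By \eqref{eq:gr}, \eqref{eq:hn} and \eqref{eq:opt},
\[
\hdeg V\le\hdeg V_0\le w_{V_0}(\cR)\le\langle\cP,\cR\rangle=\sum_j\sum_aa\hdeg\gr^a_{\cP_j}E_j .
\]
Summation by parts and the semistability of $E_j$ bound the inner sum by $\hmu(E_j)\,w_{E_j}(\cP_j)=q\,\hmu(E_j)$. This completes the induction.

\subsection{The Frobenius obstruction}
Assume that (3) fails. Then $K$ is imperfect of characteristic $p\le\sum_j(r_j-1)$, and $S$ is not trivial. We construct on $S$ an analogue of the Frobenius-destabilized bundles of \cite{gieseker}.

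For $t\in K^\times$ put $h(t):=\int_\Omega\ln\max\{1,|t|_\omega\}\,\nu(d\omega)$. By the product formula and our standing hypothesis, some $a\in K^\times$ has $h(a)>0$. If $a\in K^p$, choose $b\notin K^p$; then one of $b$ and $ab$ has positive height. So there is $t\notin K^p$ with $h:=h(t)>0$. Replacing $t$ by $t^n$ with $p\nmid n$, we can make $h$ arbitrarily large.

Let $G:=Ke_1\oplus Ke_2$. We define its norms by prescribing an orthogonal basis at each place:
\[
\begin{array}{lll}
(e_1,\ e_2)&\text{with norms }(|t|_\omega^{-1/p},\ 1)&\text{if }|1-t|_\omega\ge1,\\[3pt]
(e_1,\ e_1+e_2)&\text{with norms }(|1-t|_\omega^{-1/p},\ 1)&\text{if }|1-t|_\omega<1.
\end{array}
\]
This family is measurable and dominated. Put $\gamma_\omega:=|t|_\omega\min\{1,|1-t|_\omega\}$. Then $\|e_1\wedge e_2\|_\omega=\gamma_\omega^{-1/p}$. The product formula gives $\int\ln\gamma_\omega\,\nu(d\omega)=-h(1-t)=-h$, so $\hmu(G)=-h/(2p)$.

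For $v=xe_1+ye_2\ne0$, the element
\[
x^p-ty^p=(x-y)^p+(1-t)y^p
\]
is nonzero because $t\notin K^p$. Its absolute value is at most $\gamma_\omega\|v\|_\omega^p$. Hence $\hdeg(Kv)\le-h/p$, and $G$ is semistable.

Give the symmetric powers $S^aG$ their quotient norms. The monomials in an orthogonal basis are orthogonal and have the product norms, so $\hmu(S^aG)=a\,\hmu(G)$. For $a<p$, the bundle $G^{\otimes a}$ is semistable by the preceding subsection. So is its quotient $S^aG$, which has the same slope. On the other hand, the vector
\[
w:=te_1^p+e_2^p=(t-1)e_1^p+(e_1+e_2)^p\in S^pG
\]
has norm one at every place. Therefore $\hmu(S^pG/Kw)=-h/2-h/(2p)$.

Since $N\ge2$ and $r_j\ge2$, we can choose integers $0\le a_j\le\min\{r_j-1,p-1\}$ with sum $p$. The norms $\|1\|_\omega=\max\{1,|t|_\omega\}^c$ give line bundles of every real degree. Let $E_j$ be the orthogonal sum of $S^{a_j}G$ and $r_j-a_j-1$ line bundles of the same slope. The $E_j$ are semistable, and their slopes add up to $-h/2$. Projection and multiplication give a surjective contraction $\bigotimes_jE_j\to S^pG/Kw$. By duality,
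\[
\mumax\Bigl(\bigotimes_jE_j^\vee\Bigr)\ge\sum_j\mumax(E_j^\vee)+\frac h{2p}.
\]
Thus (2) fails, and Theorem \ref{thm:base} is proved.\qed

\section{From Hermitian norms to arbitrary norms}\label{sec:norms}

\subsection{L\"owner norms}
We recall John's theorem in its real and complex forms (cf.\ \cite[\S15]{tj}). Let $\|\cdot\|$ be a norm on a space of dimension $r$. Among the inner product norms bounded above by $\|\cdot\|$, exactly one has the largest determinant norm. This is the \emph{L\"owner norm} $|\cdot|$. There are finitely many vectors $x_i$ and numbers $c_i>0$ with
\begin{equation}\label{eq:john}
\|x_i\|=|x_i|=1,\qquad\sum_ic_i\langle\,\cdot\,,x_i\rangle x_i=\Id,\qquad\sum_ic_i=r .
\end{equation}
In particular $|\cdot|\le\|\cdot\|\le\sqrt r\,|\cdot|$.

\begin{lemma}\label{lem:lowner}
For every nonzero adelic vector bundle $E$, the family $E^\Lo$ is a Hermitian adelic vector bundle, and $\hmu(E)\le\hmu(E^\Lo)\le\hmu(E)+\frac12\nu_\infty$. Consequently
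\[
\mumin(E)\le\muL(E)\le\mumin(E)+\tfrac12\nu_\infty .
\]
\end{lemma}
\begin{proof}
Domination follows from $\nu_\infty<\infty$. Measurability needs proof only for countable $K$. Enumerate the $K$-bases $b$ of $E$, and let $|\cdot|_{b,\omega}$ be the norm for which $b$ is orthonormal. Call $b$ admissible at $\omega$ if $|\cdot|_{b,\omega}\le\|\cdot\|_\omega$. This condition can be tested on the countable set $E$, so it is measurable.

Fix $0\ne\eta\in\det E$. Let $b_n(\omega)$ be the first admissible basis for which $|\eta|_{b,\omega}$ exceeds $1-1/n$ times its supremum over admissible bases. By density of $K$ in $K_\omega$, this supremum is the L\"owner norm of $\eta$. By compactness and uniqueness, the measurable families $|\cdot|_{b_n(\omega),\omega}$ converge pointwise to the L\"owner norms. These are therefore measurable, and so are their duals, which are countable suprema.

The slope estimate is the Dvoretzky--Rogers determinant bound (cf.\ \cite{ps}). By \eqref{eq:john} and the Cauchy--Binet formula,
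\[
1=\sum_{\#I=r}\Bigl(\prod_{i\in I}c_i\Bigr)\Bigl|\bigwedge_{i\in I}x_i\Bigr|^2\le\frac{r^r}{r!}\max_I\Bigl|\bigwedge_{i\in I}x_i\Bigr|^2 .
\]
Since $\|\bigwedge_{i\in I}x_i\|\le1$ and $r^r/r!\le e^r$, we get $|\eta|\le\|\eta\|\le e^{r/2}|\eta|$. Integrating gives the first inequalities. Applying them to all quotients gives the last ones.
\end{proof}

By the extremal property of the L\"owner norm, $\muL(E)$ is the infimum of $\hmu(H)$ over all surjective contractions from $E$ onto nonzero Hermitian bundles $H$. Passing to the last Harder--Narasimhan quotient, we may restrict to semistable $H$. Passing to the image, we see that every nonzero contraction $E\to H$ with $H$ Hermitian gives
\begin{equation}\label{eq:slopeL}
\muL(E)\le\mumax(H).
\end{equation}

\subsection{Proof of Theorem \ref{thm:norms}}
Surjective contractions $E_j\to H_j$ onto Hermitian bundles induce a surjective contraction $W\to\bigotimes_jH_j$. This gives the lower bound in \eqref{eq:mainL}.

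For the upper bound, we add the factors $E_2,\dots,E_N$ to $E_1$ one at a time. It is thus enough to prove, for $E$ of rank $r$ and any nonzero $F$, that
\begin{equation}\label{eq:two}
\muL(E\otimes_{\varepsilon,\pi}F)\ge\muL(E)+\muL(F)-\tfrac12\nu_\infty\ln r .
\end{equation}
The point is to apply the Hermitian theorem to $E$ and a quotient of the tensor product, so that the norms of $F$ need not be approximated.

Let $T:E\otimes_{\varepsilon,\pi}F\to H$ be a surjective contraction onto a nonzero semistable Hermitian bundle. Consider the nonzero map
\[
T':F\longrightarrow(E^\Lo)^\vee\otimes H,\qquad y\longmapsto T(\,\cdot\otimes y).
\]
It has norm at most one at the non-Archimedean places. At an Archimedean place, \eqref{eq:john} for $E_\omega$ gives
\[
\|T'(y)\|^2=\sum_ic_i\|T(x_i\otimes y)\|^2\le r\|y\|^2 .
\]
So $T'$ becomes a contraction once the Archimedean norms of its target are divided by $\sqrt r$. By \eqref{eq:slopeL} and Theorem \ref{thm:base},
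\begin{align*}
\muL(F)&\le\mumax\bigl((E^\Lo)^\vee\otimes H\bigr)+\tfrac12\nu_\infty\ln r\\
&=\hmu(H)-\mumin(E^\Lo)+\tfrac12\nu_\infty\ln r .
\end{align*}
The identity $E\to E^\Lo$ is a contraction, so $\muL(E)\le\mumin(E^\Lo)$. Taking the infimum over $H$ proves \eqref{eq:two}, and hence \eqref{eq:mainL}. Finally, \eqref{eq:mainCM} follows from \eqref{eq:mainL} and Lemma \ref{lem:lowner}.\qed

\section{Optimality of the error terms}\label{sec:sharp}

In this section $S$ is the standard adelic curve of a number field $K$. A place $v$ has mass $[K_v:\Q_v]/[K:\Q]$.

\subsection{Making a bundle very stable}
Let $M$ be a Hermitian bundle of rank $d$. We call it \emph{very stable} if
\[
\hmu(M/A)\ge\hmu(M)+\tfrac12\ln d\quad\text{for all subspaces }0\ne A\ne M .
\]
Suppose that $E^\Lo$ is very stable. Since $\|\cdot\|\le\sqrt d\,|\cdot|$, we have $\hmu(E/A)\ge\hmu(E^\Lo)$ for all such $A$. Therefore
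\begin{equation}\label{eq:very}
\muL(E)=\hmu(E^\Lo),\qquad\mumin(E)=\hmu(E).
\end{equation}

Assume that some basis of $M$ is orthonormal at all but finitely many places. Let $K'/K$ be a finite extension, let $U_1,\dots,U_m$ be subspaces of $M_{K'}$, and let $T>0$. Choose distinct finite places $v_i$ of mass one, with $K$-embeddings $K'\to K_{v_i}$. The \emph{modification} $M'$ of $M$ along the $U_i$ is obtained by replacing the norm at $v_i$ with
\[
\|x\|':=\max\{\|x\|,\ e^T\operatorname{dist}(x,U_i\otimes_{K'}K_{v_i})\}.
\]

\begin{lemma}\label{lem:modify}
Suppose that every $K$-subspace $0\ne A\ne M$ satisfies
\begin{equation}\label{eq:generic}
\sigma(A):=\sum_i\Bigl(\dim(A_{K'}\cap U_i)-\frac{\dim A\,\dim U_i}d\Bigr)<0 .
\end{equation}
Then $M'$ is very stable whenever $T$ is large enough and the $v_i$ avoid a finite set depending on $T$.
\end{lemma}
\begin{proof}
Put $\chi(A):=\hdeg A-\hmu(M)\dim A$, and define $\chi'$ likewise for $M'$. It suffices to obtain $\chi'(A)\le-d\ln d$ for all $0\ne A\ne M$. The function $\chi$ is bounded above; take $T$ with $\sup\chi-T/d\le-d\ln d$.

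We always have $\chi'\le\chi+mdT$. So only the subspaces with $\chi(A)>-d\ln d-mdT$ need attention, and by Northcott's theorem there are finitely many. For each of them and each $i$, a $K'$-basis adapted to $A_{K'}$ and $U_i$ is orthonormal at all but finitely many places. If the $v_i$ avoid these places, computing in such bases gives
\[
\chi'(A)=\chi(A)+T\sigma(A)\le\chi(A)-T/d\le-d\ln d .\qedhere
\]
\end{proof}

\subsection{Multiplication in a number field}
We prove Theorem \ref{thm:sharp}(1). Let $K=\Q$ and $n:=\operatorname{lcm}(r_2,\dots,r_N)$, and suppose first that $r_1=n$. Choose a prime $\ell\equiv1\pmod{2n}$. Let $L_j$ be the subfield of $\Q(\zeta_\ell)$ of degree $r_j$. These fields are totally real and contained in $L:=L_1$. At each place $v$ of $\Q$, give $L_j$ the norm $\max_{w\mid v}|x|_w$.

The field $L_j$ has discriminant $\ell^{r_j-1}$ and is totally ramified at $\ell$. There the first $r_j$ powers of a uniformizer, starting from $1$, form an orthogonal basis. So the determinant of an integral basis has norm $\ell^{-(r_j-1)/2}$ at $\ell$, and norm one at the other primes. The L\"owner norm of the maximum norm on $\mathbb R^{r_j}$ is $r_j^{-1/2}$ times the Euclidean norm. Hence $\hmu(L_j^\Lo)=\frac12\ln r_j$.

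Choose distinct primes $p_j\equiv1\pmod\ell$, which split completely in $L$, and a place $w_j$ of $L_j$ above $p_j$. Let $E_j$ be obtained from $L_j$ by multiplying the term $|x|_{w_j}$ by $e^T$. This is the modification along the hyperplane $U:=\ker(L_j\otimes_\Q L\to L)$. No nonzero rational vector lies in $U$, so $\sigma(A)=\dim(A)/r_j-1<0$. By Lemma \ref{lem:modify}, we can choose $T$ and the $p_j$ so that all the $E_j^\Lo$ are very stable. Then \eqref{eq:very} gives
\[
\muL(E_j)=\tfrac12\ln r_j-T/r_j .
\]

Let $Q$ be obtained from $L$ by multiplying $|x|_w$ by $e^T$ for each of the $\sum_jn/r_j$ places $w$ lying above some $w_j$. Multiplication defines a surjective contraction
\[
E_1\otimes_\varepsilon\cdots\otimes_\varepsilon E_N\longrightarrow Q .
\]
Indeed, at finite places it suffices to check this on pure tensors. At infinity, each embedding $L\to\mathbb R$ pulls back to a tensor product of linear forms of norm one. Now
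\[
\hmu(Q^\Lo)=\tfrac12\ln n-\sum_jT/r_j=\sum_j\muL(E_j)-\tfrac12\ln\rho .
\]
Enlarging a norm can only decrease $\muL$. Together with \eqref{eq:mainL}, this gives equality for every norm between the injective and the projective ones.

If $r_1>n$, replace $E_1$ by $E_1\oplus G$ with the maximum norms, where $G$ has rank $r_1-n$ and $\muL(G)\ge\muL(E_1)$. A contraction onto a nonzero semistable Hermitian bundle is nonzero on one of the summands. So $\muL(E_1\oplus G)=\muL(E_1)$ by \eqref{eq:slopeL}. The tensor product still maps onto $Q$ by a contraction, and the conclusion is unchanged.\qed

\subsection{Evaluation maps}
We prove Theorem \ref{thm:sharp}(2). Let $K=\Q(i)$ and $q\ge1$. The inert primes have mass one. In the standard Hermitian bundle $K^n$, consider the lines spanned by the vectors $e_a$ and $e_a\pm e_b$ for $a<b$. Their orthogonal projections add up to a scalar and generate the algebra $\operatorname{End}(\C^n)$.

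Modify the standard bundles of ranks $r_2,\dots,r_N$ and $q$ along these lines, using one value of $T$ and distinct inert primes throughout. Call the results $X_2,\dots,X_N$ and $Y$, and put
\[
X:=X_2\otimes\cdots\otimes X_N,\qquad X_1:=X^\vee\otimes Y .
\]
Up to scalar factors on its norms, $X_1$ is also a modification of a standard bundle. Each of the subspaces $U_i$ involved consists of one of the chosen lines, or its annihilator, in one factor, tensored with all the other factors. Their projections again add up to a scalar and generate the full endomorphism algebra.

This implies \eqref{eq:generic} for each $X_j$. Indeed, $\dim(A\cap U_i)\le\tr(\Pi_A\Pi_{U_i})$, with equality only if the two projections commute. Summing over $i$ gives $\sigma(A)\le0$, and equality would force $\Pi_A$ to be scalar. By Lemma \ref{lem:modify}, we may assume that all the $X_j$ are very stable.

Let $E_j$ be obtained from $X_j$ by taking at infinity the $\ell^1$-norm in an orthonormal basis. For $j\ge2$ we use the standard basis. For $j=1$ we use a basis $(y_b)$ of $\operatorname{Hom}(\C^\rho,\C^q)$ to be chosen below. Then $E_j^\Lo=X_j$, and the two determinant norms agree. By \eqref{eq:very},
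\[
\sum_j\mumin(E_j)=\sum_j\hmu(X_j)=\hmu(Y).
\]

Evaluation $W\to Y$ is surjective and has norm at most one at the finite places. At infinity, it maps the unit ball onto the absolutely convex hull of the vectors $z_{ab}:=y_b(e_a)\in\C^q$. Let $\Delta$ be the largest absolute value of a determinant of $q$ of these vectors. In the quotient norm, the standard generator of $\det\C^q$ has norm $1/\Delta$. Hence
\begin{equation}\label{eq:Delta}
\sum_j\mumin(E_j)-\mumin(W)\ge-\frac1q\ln\Delta .
\end{equation}
For $q=1$, the discrete Fourier basis gives $\Delta=\rho^{-1/2}$. This proves the first assertion.

For the second we use a random basis; compare the examples for the Dvoretzky--Rogers bound in \cite{ps}. Put $s:=\rho q$, and let the $y_b\in\C^s$ be the columns of a Haar unitary matrix. The $z_{ab}$ are their blocks of length $q$.

Let $\gamma$ be a standard complex Gaussian vector in $\C^s$. Let $y$ be uniform on the unit sphere of a subspace $Z$ of dimension $n$. For every homogeneous holomorphic polynomial $f$ of degree $d$,
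\[
\mathbb E|f(y)|^2=\frac{\mathbb E|f(\Pi_Z\gamma)|^2}{n(n+1)\cdots(n+d-1)}\le n^{-d}\,\mathbb E|f(\gamma)|^2 .
\]
The inequality holds because $f(\Pi_Z\gamma)$ is the conditional expectation of $f(\gamma)$ given $\Pi_Z\gamma$.

Fix $q$ distinct blocks, let $D$ be their determinant, and let $k\ge1$. The polynomial $D^k$ has total degree $kq$. It involves at most $q$ columns and is homogeneous in each. Given the earlier ones among these columns, the next is uniform on the sphere of a subspace of dimension at least $s-q$. We may thus replace the columns by independent Gaussian vectors, starting from the last. If $\Gamma$ is a standard complex Gaussian matrix of size $q$, this gives
\[
(s-q)^{kq}\,\mathbb E|D|^{2k}\le\mathbb E|\det\Gamma|^{2k}=\prod_{j=1}^qj(j+1)\cdots(j+k-1)\le\bigl((q+k)!\bigr)^k .
\]
There are at most $(\rho s)^q$ choices of blocks. Summing over them, we find a basis with
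\[
\Delta^{2/q}\le(\rho^2q)^{1/k}\,\frac{((q+k)!)^{1/q}}{(\rho-1)q}.
\]
For $k=\lfloor\sqrt q\rfloor$, the right side tends to $1/(e(\rho-1))$ as $q$ tends to infinity. By \eqref{eq:Delta}, the supremum in question is at least $\frac12(1+\ln(\rho-1))$.\qed

\begin{thebibliography}{IMP03}

\bibitem[And11]{andre} Y. Andr\'e, \emph{On nef and semistable hermitian lattices, and their behaviour under tensor product}, Tohoku Math. J. \textbf{63} (2011), 629--649.

\bibitem[BiC25]{biswascai} D. Biswas and Y. Cai, \emph{Concave transforms of compactified $S$-metrized divisors}, arXiv:2505.14023.

\bibitem[BC13]{bc} J.-B. Bost and H. Chen, \emph{Concerning the semistability of tensor products in Arakelov geometry}, J. Math. Pures Appl. \textbf{99} (2013), 436--488.

\bibitem[Che09]{chen} H. Chen, \emph{Maximal slope of tensor product of Hermitian vector bundles}, J. Algebraic Geom. \textbf{18} (2009), 575--603.

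\bibitem[CM20]{cm} H. Chen and A. Moriwaki, \emph{Arakelov geometry over adelic curves}, Lecture Notes in Math. 2258, Springer, 2020.

\bibitem[CM22]{cmhs} H. Chen and A. Moriwaki, \emph{Hilbert--Samuel formula and positivity over adelic curves}, arXiv:2207.02033.

\bibitem[CY26]{cy} H. Chen and Y. Yuan, \emph{On the tensor product of semistable Hermitian adelic vector bundles over an adelic curve}, arXiv:2611.28474.

\bibitem[Cor17]{cornut} C. Cornut, \emph{On Harder--Narasimhan filtrations and their compatibility with tensor products}, arXiv:1703.08047.

\bibitem[FW94]{fw} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem[Gau08]{gaudron} \'E. Gaudron, \emph{Pentes des fibr\'es vectoriels ad\'eliques sur un corps global}, Rend. Semin. Mat. Univ. Padova \textbf{119} (2008), 21--95.

\bibitem[GR13]{gr} \'E. Gaudron and G. R\'emond, \emph{Minima, pentes et alg\`ebre tensorielle}, Israel J. Math. \textbf{195} (2013), 565--591.

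\bibitem[Gie73]{gieseker} D. Gieseker, \emph{Stable vector bundles and the Frobenius morphism}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 95--101.

\bibitem[IMP03]{imp} S. Ilangovan, V. B. Mehta and A. J. Parameswaran, \emph{Semistability and semisimplicity in representations of low height in positive characteristic}, in: A tribute to C. S. Seshadri, Birkh\"auser, 2003, 271--282.

\bibitem[Kem78]{kempf} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[KN79]{kn} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, in: Algebraic geometry, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[Luo23]{luo} W. Luo, \emph{Continuous extension and birational invariance of $\chi$-volume over an adelic curve}, arXiv:2303.01604.

\bibitem[NS65]{ns} M. S. Narasimhan and C. S. Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. \textbf{82} (1965), 540--567.

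\bibitem[PS91]{ps} A. Pe\l czy\'nski and S. J. Szarek, \emph{On parallelepipeds of minimal volume containing a convex symmetric body in $\mathbb R^n$}, Math. Proc. Cambridge Philos. Soc. \textbf{109} (1991), 125--148.

\bibitem[RR84]{rr} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem[TJ89]{tj} N. Tomczak-Jaegermann, \emph{Banach--Mazur distances and finite-dimensional operator ideals}, Longman, 1989.

\bibitem[Tot94]{totaro94} B. Totaro, \emph{Tensor products of semistables are semistable}, in: Geometry and analysis on complex manifolds, World Scientific, 1994, 242--250.

\bibitem[Tot96]{totaro96} B. Totaro, \emph{Tensor products in $p$-adic Hodge theory}, Duke Math. J. \textbf{83} (1996), 79--104.

\end{thebibliography}

\end{document}
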